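\documentclass[twocolumn,prc]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\HH}{{\cal H}}
\newcommand{\polylog}{\operatorname{polylog}}

\begin{document}

\title{Reaction dynamics on a quantum computer at a cost nearly linear in the number of nucleons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
First quantization describes $A$ nucleons on $N$ lattice sites with few qubits, but the published circuits for nuclear time evolution in this mapping have a size at least quadratic in $A$. In this paper, we construct a circuit for evolution over time $t\ge1$, in lattice units, with error $\epsilon$ and $O(A\log^2\!A\,\log N)+At\polylog(At/\epsilon)$ gates. The lattice size enters only through a term that is independent of the time. The result holds for every antisymmetric input state and for the exact quadratic kinetic energy. It covers contact interactions as well as exponentially decaying forces with spin-isospin dependence and three-body terms. Up to logarithmic factors, we show that the first term is necessary, and that the second is optimal when the hopping amplitudes are supplied by an oracle. The same saving of a factor of nearly $A$ is obtained for the phase-estimation step in the calculation of response functions. The improvement is asymptotic, and the logarithmic factors are not optimized.
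\end{abstract}

\maketitle

\section{Introduction}

Cross sections for lepton-nucleus scattering and nuclear collisions depend on the real-time dynamics of strongly interacting fermions. Quantum algorithms for response functions \cite{RC19,Roggero20} and wave-packet scattering \cite{Rule26} reduce these observables to time evolution on a lattice. The cost of this evolution has been analyzed in second quantization for pionless and chiral effective field theories \cite{Roggero20,Watson23,Kane26}, where it is at least proportional to the number of sites $N$. In a reaction, however, $N$ is much larger than the number of nucleons $A$.

Weiss, Baroni, Carlson, and Stetcu \cite{Weiss} therefore proposed using first quantization \cite{AL97}. For a two-body contact interaction, they implemented the potential part of a Trotter step with $O(A^2\log N)$ gates. Finite-range, spin-isospin dependent, and three-body forces were left open. Spagnoli, Lissoni, and Roggero \cite{Spagnoli} added the three-body contact term and bounded the cost of the full evolution. Their best algorithm uses quantum signal processing, with a leading cost of $O(A^2t\log N)$ $T$ gates at fixed lattice spacing. To our knowledge, this is the best published bound for $A\ll N$. It is the first-quantized benchmark in the recent study of Kane \emph{et al.} \cite{Kane26}, who point out that no such analysis exists with pion exchange.

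Several general techniques bear on this problem. Reversible sorting is used to antisymmetrize states \cite{Berry18} and to evaluate Coulomb potentials at nearly linear cost \cite{BerryFMM}. It shortens each Trotter step, but the known bound on the number of steps at order $p$ still contains a factor $(At/\epsilon)^{1/p}$ for error $\epsilon$ \cite{Childs21,Spagnoli}. Multi-product formulas \cite{CW12,LKW19} are polylogarithmic in $1/\epsilon$, but their bounds retain a power of the system size \cite{Aftab24,Mizuta25}. The block decomposition of Haah \emph{et al.} \cite{HHKL} has only polylogarithmic overhead, but its cost is proportional to $N$. It also requires short-range couplings, and its extension to algebraic tails in Ref.~\cite{Tran19} has polynomial overhead. This matters here, because the kinetic energy $p^2/2m$ used in Refs.~\cite{Weiss,Spagnoli} has such a tail on the lattice. Product formulas with reduced overhead are the subject of a very recent preprint \cite{Murota26}. We do not use it, and have not examined what it would give for this problem.

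In this work, we obtain a cost that is linear in $At$ up to logarithms, with only an additive dependence on the lattice size. We switch on the couplings in order of increasing range. A coupling of range $R$ can be added independently in boxes of side roughly $R$. Such a box may hold about $R^3$ nucleons, but the strength of the coupling is only $1/R$. An approximation whose error is of third order in this strength is therefore accurate enough to be corrected by extrapolation within each box. We construct it without calling the circuits for shorter ranges, so the costs of the different ranges add up.

In Sec.~\ref{sec:ham}, we define the model and state the result. Sorting is introduced in Sec.~\ref{sec:sort} and used to remove the lattice size from the problem. The evolution is divided into boxes in Sec.~\ref{sec:boxes}, and a single box is treated in Sec.~\ref{sec:single}. We assemble the circuit in Sec.~\ref{sec:count}, derive lower bounds in Sec.~\ref{sec:lower}, discuss response functions in Sec.~\ref{sec:resp}, and summarize in Sec.~\ref{sec:sum}.

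\section{Hamiltonian and Mapping}
\label{sec:ham}

We consider $A\ge2$ nucleons on a periodic cubic lattice with spacing $a$ and $N=L^3$ sites, where $L\ge4$ is a power of $2$. Distances are periodic, and are measured with the maximum norm in units of $a$. Each nucleon has a register of $\log_2N+2$ qubits, holding its position $x$ and its spin-isospin state $\sigma$. The input state is antisymmetric. We use creation and annihilation operators only as a notation for operators on such states.

The Hamiltonian is $\HH=T+V$. Omitting a constant, the kinetic energy is
\be
T=\sum_{\{x,y\}}\tau(d_{xy})\sum_\sigma\left(a^\dagger_{x\sigma}a_{y\sigma}+{\rm H.c.}\right),
\ee
where $x\ne y$ lie on a common line parallel to an axis, at distance $d_{xy}$. The Fourier transform of $p^2/2m$ gives
\be\label{eq:tau}
\tau(d)=\frac{(-1)^d}{ma^2d^2}\left[\frac{\pi d/L}{\sin(\pi d/L)}\right]^2 ,
\ee
while a finite-difference formula has finitely many non-zero amplitudes. The potential is
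\be
V=\sum_\alpha\sum_x v^\alpha_x .
\ee
Here, $\alpha$ labels distinct sets $Z_\alpha$ of at most $q$ sites that contain the origin. The operator $v^\alpha$ acts on $Z_\alpha$, and $v_x^\alpha$ is its translation by $x$. It is Hermitian, conserves the nucleon number, and vanishes when $Z_\alpha$ is empty of nucleons. Denoting the diameter of $Z_\alpha$ by $D_\alpha$, we assume
\be\label{eq:assume}
|\tau(d)|\le \frac{g}{d^2}\;\;;\;\;\|v^\alpha\|\le g\,e^{-D_\alpha/\xi}
\ee
for some energy $g$. The numbers $q\ge2$ and $\xi$ are fixed, and all implied constants may depend on them. This includes the contact Hamiltonians of Refs.~\cite{Weiss,Spagnoli}, any finite-range few-body force, and static one-pion exchange in its Yukawa form.

We also assume that $d^2\tau(d)/g$ can be computed to $K$ bits, for $d\le2^K$, with $K^{O(1)}$ gates. For Eq.~\eqref{eq:tau} this holds uniformly in $L$, because the Taylor series of $(y/\sin y)^2$ converges geometrically for $|y|\le\pi/2$.

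\emph{Main result.} Let $t>0$ and $0<\epsilon\le1/2$. There is an explicit circuit ${\cal C}$ such that
\be\label{eq:goal}
\left\|{\cal C}|\psi\rangle|0\rangle-\left(e^{-i\HH t}|\psi\rangle\right)|0\rangle\right\|\le\epsilon
\ee
for every normalized antisymmetric $|\psi\rangle$, where $|0\rangle$ is the state of the ancilla qubits. Its number of one- and two-qubit gates is
\be\label{eq:main}
O(A\log^2\!A\,\log N)+A\,(gt+1)\,K^{O(1)},
\ee
where
\be\label{eq:K}
K=\Theta\!\left(\log\frac{A(gt+1)}{\epsilon}\right).
\ee
It uses $O(A\log N+AK^2)+K^{O(1)}$ qubits. Gates may act on any pair of qubits, and no quantum random-access memory is assumed.

We derive this result in Secs.~\ref{sec:sort}--\ref{sec:count}. Throughout, $K$ is a power of $2$, the constant in Eq.~\eqref{eq:K} is sufficiently large, and in particular $A\le2^K$.

We will need error bounds that do not involve the volume. Consider a sum $O=\sum O_Z$ of number-conserving terms, each acting on a set $Z$ of at most $q$ sites and vanishing when these sites are empty. We define its strength by
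\be
|O|=2q\max_x\sum_{Z\ni x}\|O_Z\| .
\ee
Equation~\eqref{eq:assume} gives $|\HH|=O(g)$. Let $\|\cdot\|_n$ be the norm on antisymmetric $n$-nucleon states. For any $k\ge1$ such sums,
\be\label{eq:comm}
\big\|[O_k,\dots[O_2,O_1]\dots]\big\|_n\le n\,k!\prod_{i=1}^k|O_i| .
\ee
Also, for a normalized $n$-nucleon state and any subset ${\cal D}$ of the terms,
\be\label{eq:subset}
\Big\|\sum_{\cal D}O_Z|\psi\rangle\Big\|^2\le n|O|\sum_{\cal D}\|O_Z\|\,\langle\psi|\hat n_Z|\psi\rangle ,
\ee
where $\hat n_Z$ counts the nucleons in $Z$. Bounds of this type are standard \cite{Kuwahara16,Su21,Watson23}. Both are derived in Appendix~\ref{app:bounds}.

As a first application, we discard all $v^\alpha$ with $D_\alpha>2\xi K$. There are at most $(2D+1)^{3(q-1)}$ sets of diameter $D$, so the discarded strength is $O(g2^{-K})$. By Eq.~\eqref{eq:comm} with $k=1$, the evolution changes by $O(Agt\,2^{-K})$.

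\section{Sorting the nucleons}
\label{sec:sort}

Suppose that each nucleon carries a key, such as the label of the region that contains it. A sorting network orders the registers by their keys using $O(A\log^2\!A)$ comparisons at fixed locations \cite{Batcher}. Each comparison writes its outcome on a fresh qubit, which controls a swap \cite{Berry18}. The outcomes depend only on the list of keys. Thus, after any operation that preserves the keys, running the network backwards restores the order and erases the outcomes.

For a fixed list of region labels, the state is antisymmetric among the nucleons of each region. An operator that conserves the nucleon number in a region then acts as its usual few-body matrix on the corresponding registers. No additional fermionic signs appear.

\subsection{Contact interaction}
\label{sec:contact}

As a simple example, consider two- and three-body contact interactions of strengths $V_0$ and $V_3$, with $A\ge3$. We sort by position, and let $e_k$ be the number of indices $i$ with $x_i=x_{i+k}$. A site with $n\le4$ nucleons contributes $\max(n-k,0)$ to $e_k$. Checking $n=2,3,4$ gives
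\be
V=V_0\,e_1+(V_0+V_3)\,e_2+(V_0+2V_3)\,e_3 .
\ee
Therefore, $\exp(-iV dt)$ is implemented exactly by a sort, $3A-6$ of the pair circuits of Ref.~\cite{Weiss}, and the inverse sort. This takes $O(A\log^2\!A\,\log N)$ gates. It is the contact-interaction counterpart of the idea in Ref.~\cite{BerryFMM}, and leaves the number of Trotter steps unchanged.

\subsection{Removing the lattice size}
\label{sec:cells}

We return to the general model and set $M=\min(L,2^K)$. If $M=L$, the whole periodic lattice is called a cell, and this subsection is skipped. Otherwise, we divide the lattice into cubic cells of side $M$, displaced by an offset $u\in\{0,\dots,M-1\}^3$. Let $\HH_u$ contain the terms of $\HH$ that lie within a single cell.

For a uniformly distributed $u$, a term of diameter $D$ is removed with probability at most $\min(1,3D/M)$. By Eq.~\eqref{eq:assume}, the expected total norm of the removed terms that touch a given site is $O(g\log M/M)$. The exact state $|\psi(s)\rangle=e^{-i\HH s}|\psi\rangle$ does not depend on $u$, so Eq.~\eqref{eq:subset} gives
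\be
\frac1{M^3}\sum_u\big\|(\HH-\HH_u)|\psi(s)\rangle\big\|^2=O\!\left(A^2g^2K2^{-K}\right).
\ee
We keep $u$ in an ancilla register, prepared in the uniform superposition $|+\rangle$, and define $\HH'=\sum_u\HH_u\otimes|u\rangle\langle u|$. Duhamel's formula then gives
\begin{align}\label{eq:cellerr}
\big\|(e^{-i\HH't}-e^{-i\HH t})|\psi\rangle|+\rangle\big\|
&\le\int_0^t\!ds\,\big\|(\HH'-\HH)|\psi(s)\rangle|+\rangle\big\|\nonumber\\
&=O\!\left(Agt\sqrt K\,2^{-K/2}\right).
\end{align}

To evolve with $\HH'$, we subtract $u$ from all positions. By translation invariance, the remaining task is evolution with $\HH_0$. The high bits of a position now label its cell, and are conserved. We sort by these labels, number the distinct labels consecutively in one pass through the list, and undo the sort while carrying these numbers along. Two nucleons share a cell exactly when they have the same cell number, which has at most $K$ bits.

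All subsequent operations use only the cell number, the $3K$ low position bits, and $\sigma$. At the end, we reverse the numbering, the subtraction, and the preparation of $|+\rangle$. These steps are performed once, and give the first term of Eq.~\eqref{eq:main}.

\section{Time evolution: division into boxes}
\label{sec:boxes}

We now add the terms of $\HH_0$ in order of increasing range (for $M=L$, we set $\HH_0=\HH$). This follows the interaction-picture block decompositions of Refs.~\cite{Osborne06,HHKL} and the multiscale arguments used for power-law light cones \cite{Tran21}.

First, we form groups of terms, each with a scale $R$ that is a power of $2$. A kinetic group contains the hops with $R/2<d\le R$. Each site belongs to at most six hops of length $d$, each of norm $4|\tau(d)|$, and the sum of $d^{-2}$ over this interval is at most $1/R$. The strength of the group is thus at most $48qg/R$. For the potential, we let $R$ be the smallest power of $2$ exceeding $D_\alpha$. We divide the terms $v^\alpha_x$ into $R^3$ groups according to $x$ modulo $R$. The terms in such a group have disjoint supports, so its strength is at most $2qg\,e^{-D_\alpha/\xi}$.

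Next, we assign boxes to each group. Let $\ell=4KR$. If $\ell\ge M$, the boxes are the cells and the group is left whole. Otherwise, consider the eight partitions of the lattice into cubes of side $\ell$, shifted by $0$ or $\ell/2$ along each axis. Every site lies in the central part, of side $\ell/2$, of a cube in exactly one partition. We fix an anchor site in each term, taking $x$ for $v_x^\alpha$ and the lexicographically first site for a hop. We then split the group in eight, according to the partition in which the anchor is central. The boxes of each part are the intersections of its cubes with the cells.

We call the resulting sums layers, and list them as $P_1,\dots,P_J$ in order of non-decreasing scale $R_c$. Their number is $J=K^{O(1)}$. Since the exponential in Eq.~\eqref{eq:assume} dominates all powers of $D_\alpha$, there is an energy $\Gamma=\Theta(g)$ such that
\be\label{eq:Gamma}
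\sum_{c=1}^J|P_c|\le\Gamma\;\;;\;\;|P_c|\le\frac{\Gamma}{R_c}.
\ee
By the Pauli principle, the number $n$ of nucleons in a box of layer $c$ obeys
\be\label{eq:Pauli}
n\le4\ell^3=256K^3R_c^3 .
\ee

We divide $t$ into $O[(gt+1)K^6]$ equal steps with
\be\label{eq:dt}
\Gamma\,dt\le\frac1{400(K+1)^6}.
\ee
With $h_c=\sum_{b<c}P_b$, we have the exact factorization
\be\label{eq:factor}
e^{-i\HH_0dt}=G_1G_2\cdots G_J\;\;;\;\;G_c=e^{ih_cdt}e^{-i(h_c+P_c)dt}.
\ee
Let $\bar P_b$, $\bar h_c$, and $\bar G_c$ be obtained by deleting all terms that are not contained in a box of layer $c$. The layer $P_c$ is unchanged by this, and $\bar G_c$ is a product of commuting operators, one for each box.

The operator $G_c$ is the propagator of $e^{ih_cs}P_ce^{-ih_cs}$ over $0\le s\le dt$, and similarly for $\bar G_c$. We expand both generators in nested commutators. A non-zero commutator of $k\le K$ terms is connected and starts from a term of $P_c$. It therefore stays within distance $KR_c=\ell/4$ of a central site, and within one cell. Hence it lies in a box and is the same in both expansions. By Eq.~\eqref{eq:comm}, the part with $k$ terms in either expansion has norm at most $Aks^{k-1}\Gamma^k$. Integrating over $s$,
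\be\label{eq:boxerr}
\|G_c-\bar G_c\|_A\le2A\sum_{k>K}(\Gamma dt)^k\le2A\,2^{-K}.
\ee

\section{Time evolution: a single box}
\label{sec:single}

We fix a layer $c$, of scale $R$, and one of its boxes, containing $n$ nucleons. Within this box, define $X_b=-i\bar P_b\,dt$ for $b<c$, $X=\sum_bX_b$, and $Y=-iP_c\,dt$. We need to implement $G(1)$, where
\be
G(\theta)=e^{-X}e^{X+\theta Y},
\ee
using only exponentials of the individual operators $X_b$ and $Y$. We first treat these as non-commuting letters in a formal power series. A product of $k$ letters is called a word of length $k$.

\subsection{Evolution in the coupling strength}

We use Richardson extrapolation twice, with the same nodes. In Appendix~\ref{app:extra}, we give positive integers $r_j$ and real weights $w_j$, for $j=1,\dots,K+1$, such that
\be\label{eq:weights}
\sum_jw_jf(1/r_j)=f(0)\;\;;\;\;r_j\le(K+1)^4\;\;;\;\;|w_j|\le6
\ee
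for every polynomial $f$ of degree at most $K$.

We regard $\theta$ as a time variable. Then $\partial_\theta G=G\,\Omega$, with generator $\Omega(\theta)=e^{-X-\theta Y}\partial_\theta e^{X+\theta Y}$. To approximate it, we introduce the Trotter products
\be
U_r(\theta)=\left(e^{X_1/r}\cdots e^{X_{c-1}/r}e^{\theta Y/r}\right)^r
\ee
and the extrapolated generator
\be\label{eq:Omega}
\tilde\Omega(\theta)=\sum_jw_j\,U_{r_j}(\theta)^{-1}\partial_\theta U_{r_j}(\theta).
\ee
The coefficient of a word of length $k$ in $U_r^{-1}\partial_\theta U_r$ is a polynomial in $1/r$ of degree at most $k$. Its constant term is the corresponding coefficient in $\Omega$ (see Appendix~\ref{app:extra}). Thus, $\tilde\Omega$ and $\Omega$ agree on all words of length at most $K$. So do $\tilde G$ and $G$, where $\partial_\theta\tilde G=\tilde G\,\tilde\Omega$ and $\tilde G(0)=1$.

Extrapolation of Trotter circuits is known to be efficient for measured expectation values \cite{WW24}. Here we apply it to a generator, which allows the weights to be absorbed in unitary operators. Specifically,
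\begin{align}\label{eq:F1}
F_1(\theta,h)&=\prod_jU_{r_j}(\theta)^{-1}\,U_{r_j}(\theta+w_jh)\nonumber\\
&=1+h\,\tilde\Omega(\theta)+O(h^2)
\end{align}
is a first-order step from $\theta$ to $\theta+h$. Composing it with its adjoint step, as is usual in numerical integration \cite{HLW}, gives
\be
F_2(\theta,h)=F_1(\theta,h/2)\,F_1(\theta+h,-h/2)^{-1}.
\ee
To check its order, write $F_1(\theta,h)=\tilde G(\theta)^{-1}\tilde G(\theta+h)[1+h^2C(\theta)+O(h^3)]$. The corrections $h^2C(\theta)/4$ and $-h^2C(\theta+h)/4$ from the two factors cancel up to $O(h^3)$. Therefore,
\be\label{eq:order}
F_2(\theta,h)=\tilde G(\theta)^{-1}\tilde G(\theta+h)+O(h^3).
\ee
Finally, we cover the interval $0\le\theta\le1$ in $r$ steps,
\be
Q_r=F_2\!\left(0,\tfrac1r\right)F_2\!\left(\tfrac1r,\tfrac1r\right)\cdots F_2\!\left(\tfrac{r-1}r,\tfrac1r\right).
\ee
These unitary operators have two properties:

(i) Every word in $Q_r-G(1)$ either contains $Y$ at least three times or has length greater than $K$.

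(ii) Every word in $\sum_jw_jQ_{r_j}-G(1)$ has length greater than $K$.

For (i), notice that $\theta$ and $h$ enter only as coefficients of $Y$. In both $F_2$ and $\tilde G(\theta)^{-1}\tilde G(\theta+h)$, a word containing $Y$ exactly $y$ times has a coefficient that is a homogeneous polynomial of degree $y$ in $(\theta,h)$. The remainder in Eq.~\eqref{eq:order} thus contains only words with $y\ge3$. The leading terms telescope to $\tilde G(1)$, which agrees with $G(1)$ up to length $K$.

For (ii), the coefficient of a word of length $k$ in $Q_r$ is again a polynomial in $1/r$ of degree at most $k$. Its constant term is the coefficient in $\tilde G(1)$ (see Appendix~\ref{app:extra}), so Eq.~\eqref{eq:weights} applies.

\subsection{Error of the extrapolation}

Property (ii) alone is not sufficient, because the norm of a word grows as a power of $n$. We now use property (i) to control the long words. We multiply every letter by a complex number $z$, and denote by $\Phi_j(z)$ the resulting value of $G(1)^{-1}Q_{r_j}$ on the $n$-nucleon space. This is an entire function of the form $e^{zB_1}\cdots e^{zB_p}$, where each $B_l$ is a linear combination of letters. It obeys
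\be\label{eq:logder}
\Phi_j^{-1}\partial_z\Phi_j=\sum_{l=1}^pe^{-z\,{\rm ad}B_p}\cdots e^{-z\,{\rm ad}B_{l+1}}B_l ,
\ee
where ${\rm ad}B=[B,\cdot\,]$.

We assign the size $|P_b|dt$ to the letter $X_b$ and the size $\Gamma dt$ to $Y$. By Eq.~\eqref{eq:Gamma}, the strength of $Y$ is at most $1/R$ times its size. Let $\mu$ be the sum of the sizes of the letters in all the $B_l$, weighted by the absolute values of their coefficients. The product $Q_{r_j}$ contains at most $4(K+1)^5$ factors $U_r(\theta)^{\pm1}$, all with $|\theta|\le4$. Each contributes at most $5\Gamma dt$, and $G(1)^{-1}$ contributes at most $3\Gamma dt$. Equation~\eqref{eq:dt} then gives
\be
2\mu\le46(K+1)^5\,\Gamma dt\le\frac1{8K}.
\ee

We expand Eq.~\eqref{eq:logder} in nested commutators of letters. For those of length $k$, the absolute coefficients times the products of sizes sum to at most $|z|^{k-1}\mu^k/(k-1)!$. By Eq.~\eqref{eq:comm}, their total norm is at most $nk|z|^{k-1}\mu^k$. For the commutators that contain $Y$ at least three times, this bound gains a factor $R^{-3}$.

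The type of word described in (i) is preserved under multiplication by any other word. Hence $\Phi_j-1$, $\partial_z\Phi_j$, and $\Phi_j^{-1}\partial_z\Phi_j$ contain only such words. Each nested commutator has a definite length and a definite number of letters $Y$. Those with $k\le K$ and at most two letters $Y$ must therefore cancel. Along any ray from $0$ to $|z|=2$, we obtain
\begin{align}
\int|dz|\,\|\Phi_j^{-1}\partial_z\Phi_j\|_n
&\le\frac n{R^3}\sum_{k\ge3}(2\mu)^k+n\sum_{k>K}(2\mu)^k\nonumber\\
&\le256K^3\frac{2}{(8K)^3}+A\,2^{-K}\le2 ,
\end{align}
where we used Eq.~\eqref{eq:Pauli}. Notice that the scale $R$ has dropped out. Gr\"onwall's inequality now gives $\|\Phi_j(z)\|_n\le e^2$ for $|z|\le2$.

By (ii), the function $\sum_jw_j\Phi_j(z)-1$ has a zero of order at least $K+1$ at the origin. Its norm on the circle $|z|=2$ is at most $6(K+1)e^2+1$. We divide it by $z^{K+1}$, apply the maximum principle, and set $z=1$. Since $G(1)$ is unitary, the result is
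\be\label{eq:mpf}
\Big\|\sum_jw_jQ_{r_j}-G(1)\Big\|_n\le23(K+1)\,2^{-K}.
\ee
This holds for every layer, every box, and every occupation of the box.

\section{Circuit and gate count}
\label{sec:count}

The basic operation is the exponential of one restricted layer, applied in those boxes whose nucleons carry a flag. We show in Appendix~\ref{app:layers} that it takes $AK^{O(1)}$ gates for all boxes together, with error $AK^{O(1)}2^{-K/2}$. We first treat these operations as exact, so that antisymmetry within each box is preserved.

To apply $\bar G_c$, we sort by box, using keys of $O(K)$ bits. We mark the first nucleon of each box by comparing neighboring keys. Every nucleon has an index register, but only the marked ones are used. In each of these we prepare $\sum_j\sqrt{|w_j|/\lambda}\,|j\rangle$, where $\lambda=\sum_j|w_j|\le6(K+1)$. One pass through the list copies the index, in the computational basis, to all nucleons of the same box.

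For each $j$ in turn, we flag the nucleons whose copy equals $j$, apply the sequence of exponentials that defines $Q_{r_j}$, and erase the flags. This sequence is the same for all boxes. We then erase the copies, apply the sign of $w_j$ to the marked register, and invert its preparation. For a fixed list of keys, the circuit is a tensor product over the occupied boxes. In each of them, the block with zero index is $\lambda^{-1}\sum_jw_jQ_{r_j}$ \cite{CW12}. Empty boxes require no operation.

The factor $\lambda^{-1}$ is removed by robust oblivious amplitude amplification \cite{GSLW}. Suppose that $\nu$ is odd and that a block of a circuit is within $\eta$ of $\sin(\pi/2\nu)$ times a unitary operator. Then $\nu$ uses of the circuit and its inverse, separated by reflections on the ancilla qubits, give a block within $O(\nu\eta)$ of that operator. We choose $\nu=O(K)$ with $\sin(\pi/2\nu)\le1/\lambda$, and reduce the amplitude to this value by rotating one more qubit. The reflections act separately on each marked register, so all boxes are amplified at the same time.

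If a block is within $\eta$ of a unitary operator, the full output state, including the ancilla qubits, is within $\sqrt{2\eta}$ of the ideal one. Equation~\eqref{eq:mpf} therefore gives an error $K^{O(1)}2^{-K/2}$ in each of at most $A$ boxes. We finish by erasing the marks and undoing the sort.

We can now count the gates. Since $\sum_jr_j=O(K^4)$ (Appendix~\ref{app:extra}), one $F_2$ contains $O(K^4J)$ exponentials, and all the $Q_{r_j}$ together contain $O(K^8J)$. There are $O(K)$ rounds of amplification, $J$ factors in Eq.~\eqref{eq:factor}, and $O[(gt+1)K^6]$ time steps. The total number of exponentials is
\be\label{eq:layers}
O\!\left[(gt+1)K^{15}J^2\right],
\ee
where $J=O(K)$ for a potential of finite range and $J=K^{O(1)}$ in general. Each exponential, sort, or pass takes $AK^{O(1)}$ gates. This gives the second term of Eq.~\eqref{eq:main}. Only a bounded number of sorts are open at a time, each storing $O(AK^2)$ bits, which gives the stated number of qubits.

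The errors of successive operations add. Together with the truncation of $V$ and Eqs.~\eqref{eq:cellerr} and \eqref{eq:boxerr}, they total at most $A(gt+1)K^{O(1)}2^{-K/2}$. This is below $\epsilon$ for the choice in Eq.~\eqref{eq:K}, which completes the derivation of the main result.

\section{Lower bounds}
\label{sec:lower}

We first show that $\Omega(A\log N)$ gates are necessary for the contact Hamiltonian with the kinetic energy of Eq.~\eqref{eq:tau}. Let $A\le L^2$, and choose $A$ distinct lines parallel to the first axis. On each line, take the orbital $(|L/2-1\rangle+i|L/2\rangle)/\sqrt2$, and form their Slater determinant. The two coordinates differ in all $\log_2L$ bits.

Fix one of these bits, and let $O$ be the sum of its Pauli $Z$ operators over the nucleons. The contact potential commutes with $O$, so initially $|d\langle O\rangle/dt|=2A|\tau(1)|\ge2A/ma^2$. By Eq.~\eqref{eq:comm}, the second derivative is $O(Ag^2)$ at all times. Thus, at a small time independent of $A$ and $N$, $\langle O\rangle/A$ has changed by at least a fixed amount. By antisymmetry, this is the change in $\langle Z\rangle$ of that bit in every register. For a sufficiently small fixed $\epsilon$, any circuit obeying Eq.~\eqref{eq:goal} must act on all $A\log_2L$ of these qubits.

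For the dependence on $At$, we allow $\tau$ to be a site-dependent spin-isospin matrix of norm at most $g/d^2$, supplied by an oracle. None of the error bounds above uses translation invariance of $T$. The amplitudes are needed only in the single-nucleon circuit of Appendix~\ref{app:layers}, where they can be queried at the unshifted positions. Our algorithm then makes $A(gt+1)K^{O(1)}$ queries.

A matching bound follows by running the parity argument of Ref.~\cite{BACS} on $A$ paths at once. Let $gt\ge2$, $s=\lfloor gt/2\rfloor<L$, and $A\le L^2$. On each of $A$ parallel lines, take a path with $s$ links. Link $k=0,\dots,s-1$ of path $i$ has the hopping matrix
\be
\frac{\pi}{2t}\sqrt{(k+1)(s-k)}\;(\sigma_x)^{z_{ik}},
\ee
where $z_{ik}\in\{0,1\}$ is unknown and $\sigma_x$ flips the spin. Its norm is at most $\pi(s+1)/4t\le g$. All other hopping amplitudes are zero.

We start with one spin-up neutron at the beginning of each path. The neutrons never meet, so contact forces have no effect. After a site-dependent spin flip, the Hamiltonian of a path is $(\pi/t)J_x$ for angular momentum $s/2$. At time $t$, each neutron is therefore at the end of its path \cite{Christandl}, and the number of flipped spins equals $\sum_{ik}z_{ik}$ modulo $2$. A simulation with $\epsilon\le1/2$ determines this parity with probability at least $3/4$. This requires at least $As/2$ queries to the bits \cite{Farhi98,Beals01}, and a query to the hopping matrix can be simulated with two of them. Hence, at least
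\be
\tfrac14A\lfloor gt/2\rfloor
\ee
queries are needed. This bound applies to algorithms that accept general hopping amplitudes. It does not exclude a faster method for one particular translation-invariant Hamiltonian.

\section{Response function}
\label{sec:resp}

The response to a transition operator $\hat O$ is
\be
S(\omega)=\sum_f|\langle\Psi_f|\hat O|\Psi_0\rangle|^2\,\delta(E_f-E_0-\omega).
\ee
In Refs.~\cite{RC19,Weiss}, it is sampled by quantum phase estimation on the normalized state $\hat O|\Psi_0\rangle$. By Eq.~\eqref{eq:comm}, the spectrum lies in an interval of width $\Delta\HH=\Theta(Ag)$. An energy grid of spacing $\Delta\omega=\Delta\HH/2^W$ requires $W$ controlled evolutions, for times $2\pi2^k/\Delta\HH$ with $k=0,\dots,W-1$. These times sum to less than $2\pi/\Delta\omega$.

Equation~\eqref{eq:goal} includes the overall phase and applies to either sign of $\HH$. We can therefore control our circuit gate by gate, at a constant overhead. We use error $\epsilon/W$ for each evolution. For $\Delta\omega\le g$, the number of gates is then
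\be\label{eq:resp}
A\left(\log N+\frac{g}{\Delta\omega}\right)\polylog\frac{Ag}{\epsilon\,\Delta\omega}.
\ee
The evolution of Ref.~\cite{Spagnoli} gives a leading cost of $A^2(g/\Delta\omega)\log N$ for the same task.

The complete output state is within $\epsilon$ of that of ideal phase estimation. The guarantee thus covers exclusive measurements on the final nucleons as well as the energy distribution. Equation~\eqref{eq:resp} is the cost of one sample, and does not include the preparation of $\hat O|\Psi_0\rangle$. The energy filter used for ground-state preparation in Ref.~\cite{Weiss} also consists of controlled evolutions, so Eq.~\eqref{eq:main} applies to each of its attempts.

\section{Summary}
\label{sec:sum}

We have shown that nuclear dynamics on a lattice can be simulated in first quantization with a number of gates nearly linear in $At$ and polylogarithmic in the inverse error. The lattice size contributes only an additive term. This improves on the $A^2t\log N$ scaling whenever $A$ exceeds a fixed power of $K$, and extends the first-quantized approach to spin-isospin dependent forces, finite-range three-body forces, and static pion exchange. The main ingredient is the combination of products in Eq.~\eqref{eq:mpf}, whose length and accuracy do not depend on the range of the coupling being added.

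The result is asymptotic, and we have performed no numerical calculations. The power of $K$ in Eq.~\eqref{eq:layers} is large, and we do not claim an advantage over Ref.~\cite{Spagnoli} for nuclei of realistic size. The sorted Trotter step of Sec.~\ref{sec:contact} is the part that is closest to practical use. Future studies should reduce the logarithmic factors, for example with symmetric products and the better-conditioned weights of Ref.~\cite{LKW19}. The Coulomb force and dynamical pions are outside our assumptions and require additional work.

\appendix

\section{Bounds at fixed nucleon number}
\label{app:bounds}

Let $\Pi_Z\le\hat n_Z$ project on the states in which $Z$ is not empty. Each term obeys $O_Z=\Pi_ZO_Z\Pi_Z$. For normalized $n$-nucleon states $|\phi\rangle$ and $|\psi\rangle$, the Cauchy-Schwarz inequality gives
\be
\Big|\sum_{\cal D}\langle\phi|O_Z|\psi\rangle\Big|^2\le
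\sum_{\cal D}\|O_Z\|\langle\hat n_Z\rangle_\phi\;
\sum_{\cal D}\|O_Z\|\langle\hat n_Z\rangle_\psi .
\ee
Define $s(O)=\max_x\sum_{Z\ni x}\|O_Z\|$. Since $\sum_x\hat n_x=n$, each sum on the right is at most $n\,s(O)$. Bounding the first sum proves Eq.~\eqref{eq:subset}. Bounding both gives $\|O\|_n\le n\,s(O)$, regardless of the number of sites in a term.

Terms with disjoint supports commute, because they are even in the fermion operators. The commutator of two overlapping terms conserves the nucleon number and vanishes when the union of their supports is empty. Suppose that the terms of $O$ and $O'$ have at most $q$ and $q'$ sites. A site of the union belongs to one of the two terms, and the other term must touch that one. Summing over the two possibilities,
\be
s([O,O'])\le2(q+q')\,s(O)\,s(O').
\ee
When the $k$th operator is added to a nested commutator, $q'\le(k-1)q$, and the prefactor is at most $2qk$. Induction gives Eq.~\eqref{eq:comm}.

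\section{Extrapolation: technical details}
\label{app:extra}

We use a simple version of the well-conditioned extrapolation of Ref.~\cite{LKW19}. Let $p=K+1$, $\rho_j=p^4/j^2$, and
\be
r_j=\lceil\rho_j\rceil\;\;;\;\;w_j=\prod_{i\ne j}\frac{r_j}{r_j-r_i}.
\ee
The $w_j$ are the Lagrange weights for evaluating a polynomial at zero from its values at $1/r_j$. Clearly, $r_j\le p^4$ and $\sum_jr_j=O(p^4)$. Before rounding,
\be
\prod_{i\ne j}\frac{\rho_j}{|\rho_j-\rho_i|}=\prod_{i\ne j}\frac{i^2}{|i^2-j^2|}=\frac{2\,(p!)^2}{(p-j)!\,(p+j)!}\le2 .
\ee
We have $\rho_j\ge p^2$ and $|\rho_j-\rho_i|\ge2p$. Rounding thus increases the product by a factor of at most $[(1+p^{-2})/(1-\frac1{2p})]^{p-1}\le2e^{1/4}<3$. This proves Eq.~\eqref{eq:weights}.

It remains to check the polynomial dependence on $1/r$. Consider a formal series $F(s,h)=1+hE(s,h)$. Assume that $E$ has no term of length zero, and that its words of length $k$ have polynomial coefficients of degree at most $k-1$ in $(s,h)$. The products $\Lambda_i=F(0,h)F(h,h)\cdots F(ih-h,h)$ obey
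\be\label{eq:rec}
\Lambda_i=1+h\sum_{l=0}^{i-1}\Lambda_l\,E(lh,h).
\ee
With $s=ih$, the power sum $h\sum_{l<i}(lh)^e$ is a homogeneous polynomial of degree $e+1$ in $(s,h)$. At $h=0$ it equals $s^{e+1}/(e+1)$. By induction on $k$, the words of length $k$ in $\Lambda_i$ have polynomial coefficients of degree at most $k$ in $(s,h)$. At $h=0$, Eq.~\eqref{eq:rec} becomes the integral form of $\partial_s\Lambda=\Lambda E(s,0)$. We use this with $s=1$ and $h=1/r$.

For $U_r(\theta)$, we take $F=e^{hX_1}\cdots e^{hX_{c-1}}e^{h\theta Y}$, with $\theta$ as a parameter. The coefficients at length $k$ then have degree at most $k$ in $1/r$, and their constant terms give $e^{X+\theta Y}$. Multiplication, formal inversion, and $\partial_\theta$ preserve the degree bound and commute with setting $1/r=0$. This proves the statement following Eq.~\eqref{eq:Omega}.

For $Q_r$, we take $F=F_2$. Its coefficients at length $k$ have degree at most $k$, by the homogeneity used for property (i), and $F_2(s,0)=1$. The assumptions therefore hold, with $E(s,0)=\tilde\Omega(s)$. The constant terms give $\tilde G(1)$, as needed for property (ii).

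\section{Exponential of a layer: technical details}
\label{app:layers}

We implement $\exp(-i\bar P_b\,s)$, with $|s|\le4dt$, in the flagged boxes. Whether a term belongs to $\bar P_b$ is decided by arithmetic on the low position bits, because all the partitions have period $M$.

A kinetic layer is a sum of identical single-nucleon operators $\kappa$, so we apply $e^{-i\kappa s}$ to each flagged nucleon in turn. At scale $R$, $\kappa$ is a sum over at most $6R$ displacements. Each summand is a diagonal matrix, with entries bounded by $4g/R^2$, followed by a shift modulo $M$. The entry is zero for hops that are absent from $\bar P_b$.

We prepare a uniform superposition of $8R$ displacement labels, giving the unused labels zero entries. We compute the entry, rotate an ancilla qubit so that its $|0\rangle$ amplitude is the entry divided by $4g/R^2$, and erase the entry. We then shift the position and invert the preparation. The block with all ancilla qubits in state $|0\rangle$ is $\kappa/\beta$, with $\beta=32g/R$. An accuracy of $2^{-K}$ requires $K^{O(1)}$ gates. Matrix-valued amplitudes are handled by including the $16$ spin-isospin Pauli strings in the label.

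Given such a circuit, qubitization produces a block within $\eta$ of $e^{-i\kappa s}$ with $O[\beta|s|+\log(1/\eta)]$ controlled uses of the circuit and its inverse \cite{LC19,GSLW}. Here $\beta|s|=O(1)$, and we take $\eta=2^{-K}$. For each nucleon, the cost is $K^{O(1)}$ gates and the error in the state is $K^{O(1)}2^{-K/2}$. The workspace is reused.

In a potential layer, the supports $x+Z_\alpha$ are disjoint. For each flagged nucleon, we test the at most $q$ possible anchors to find the term that contains it, if there is one. We rewrite its position reversibly as this anchor and an index in $Z_\alpha$. We then sort by cell number and anchor, giving a separate key to the nucleons that do not participate.

The nucleons of one term now occupy at most $4q$ consecutive registers. For each location in the list and each $n\le4q$, we test whether a group of exactly $n$ participating nucleons starts there. If so, we apply the $n$-nucleon matrix of $\exp(-iv^\alpha s)$ to their site indices and spin-isospin qubits. This matrix, extended by the identity outside the antisymmetric subspace, acts on a bounded number of qubits. Finally, we undo the tests, the sort, and the rewriting. The implementation is exact and takes $AK^{O(1)}$ gates.

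\end{document}
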